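\documentclass[secnumarabic,amssymb,amsmath,aps,prd,showkeys,nofootinbib,onecolumn,notitlepage]{revtex4}
\newtheorem{theorem}{Theorem}
\begin{document}

\title{Silent and inflationary Szekeres universes from exact quantum potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The de Broglie--Bohm quantization of the Szekeres system is known to give a quantum potential at zero ``energy'' and in an asymptotic regime, where it acts as an infinitesimal anisotropic fluid. We treat the problem without approximation, for arbitrary energy and cosmological constant, and at the level of the four-dimensional metric. We determine all wave functions for which the magnetic Weyl tensor stays zero when generic FLRW-like Szekeres data are evolved. They form an explicit finite-dimensional family, and every other solution of the Wheeler--DeWitt equation produces a magnetic part. The exceptional states give exact inhomogeneous spacetimes with an anisotropic fluid. On one branch the Kasner exponents $(-\frac13,\frac23,\frac23)$ of the big bang are replaced by $(1,2,2)$, so the universe starts with inflation. For a positive cosmological constant this phase ends in a radiation-like expansion. We also integrate exactly the Bessel state of earlier work. Its Kasner exponents are not shifted, but it has a new isotropic late-time attractor, which can be inflationary. A further state gives bouncing and cyclic solutions free of shell crossings.
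\end{abstract}

\keywords{Szekeres spacetimes, quantum cosmology, de Broglie--Bohm theory, magnetic Weyl tensor, inflation}
\maketitle

\section{Introduction}
\label{sec1}

Quantum cosmology describes the universe by a solution of the Wheeler--DeWitt equation \cite{dewitt}. In the de Broglie--Bohm theory \cite{bohm} the phase of this wave function guides a definite geometry, and the quantum potential measures the departure from General Relativity. In homogeneous models this potential is known to produce inflation, bounces and late acceleration \cite{barros,colistete,santini,sengupta}, and quantum bounces have also been found for spherical dust \cite{kiefer}. Much less is known in the absence of symmetry, where the corrected histories of neighbouring world lines have to fit together into one spacetime.

The Szekeres solutions \cite{szek,kras} are a natural setting for this question. They are dust solutions, in general without Killing vectors, with line element
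\begin{equation}
ds^{2}=-dt^{2}+X^{2}dx^{2}+Y^{2}\left(dy^{2}+dz^{2}\right), \label{metric}
\end{equation}
where $X$ and $Y$ depend on all four coordinates. Their pressure and their magnetic Weyl tensor $H_{ab}$ vanish, for which reason they are called silent \cite{bruni}. Put $H_X=\dot X/X$, $H_Y=\dot Y/Y$ and $8\pi G=c=\hbar=1$. The expansion $\theta=H_X+2H_Y$, the shear $\sigma=\frac13(H_Y-H_X)$, the dust density $\rho$ and the electric Weyl scalar $E$ obey the Szekeres system
\begin{align}
\dot\rho+\theta\rho&=0, & \dot\theta+\tfrac13\theta^{2}+6\sigma^{2}+\tfrac12\rho-\Lambda&=0, \label{sys1}\\
\dot\sigma-\sigma^{2}+\tfrac23\theta\sigma+E&=0, & \dot E+3E\sigma+\theta E+\tfrac12\rho\sigma&=0. \label{sys2}
\end{align}

Paliathanasis and Leach \cite{leach} found a point-like Lagrangian for this system, with a conserved ``energy'' $h$. It was quantized in \cite{pzcm}, where no quantum potential was found. For $h=0$, a nonzero potential was later obtained from the large-argument limit of a Bessel wave function, by Zampeli and Paliathanasis \cite{zp} for $\Lambda\neq0$ and by Paliathanasis \cite{pal} for $\Lambda=0$. In \cite{pal} the size of the correction was frozen to an infinitesimal constant $\varepsilon$. This gave slightly shifted Kasner solutions with an anisotropic fluid. It was concluded that the silent property is lost, and it was suggested that the negative pressure might start inflation. More recently, acceleration of first order in a small parameter was obtained by deforming the Heisenberg algebra \cite{gup}.

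These studies concern the evolution along a single world line, so they test only the pressure. They leave open whether a magnetic Weyl tensor appears. An imperfect fluid does not decide the matter, because metrics of the form (\ref{metric}) with such sources exist both without and with a magnetic part \cite{chakra,najera}.

Here we answer this question for all $h$ and $\Lambda$, and we use the word \emph{silent} for the condition $H_{ab}=0$. Our main result, Theorem \ref{thm}, lists all wave functions which keep generic Szekeres data silent. We then integrate these states, and the state of \cite{pal}, exactly. In place of infinitesimal corrections we find asymptotic solutions whose exponents differ by a finite amount from the classical ones. They include an inhomogeneous spacetime which realizes the inflationary beginning suggested in \cite{pal}, with no change of the commutation relations.

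In Section \ref{sec2} we recall the Hamiltonian variables and express $H_{ab}$ through them. Exact wave functions are given in Section \ref{sec3} and their quantum potentials in Section \ref{sec4}. Section \ref{sec5} contains the classification of the silent states and the new asymptotic solutions. We discuss the results in Section \ref{sec6}.

\section{Hamiltonian formulation and spatial constraints}
\label{sec2}

Following \cite{leach,zp} we introduce the variables $u>0$ and $v<u$, and a function $W$, by
\begin{equation}
\rho=\frac{6}{u^{2}(u-v)},\qquad E=-\frac{v}{u^{3}(u-v)},\qquad W(u)=\frac2u+\frac{\Lambda}{3}u^{2}. \label{uv}
\end{equation}
A prime denotes the derivative of a function with respect to its argument. The system (\ref{sys1}), (\ref{sys2}) becomes
\begin{equation}
\ddot u=\tfrac12W',\qquad \ddot v=\tfrac12vW'', \label{cl}
\end{equation}
and follows from the Hamiltonian $\mathcal H=p_up_v-\frac12vW'=h$. One has $H_Y=\dot u/u$ and $H_X=(\dot u-\dot v)/(u-v)$, so that
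\begin{equation}
X=A(x,y,z)\,(u-v),\qquad Y=B(x,y,z)\,u. \label{XY}
\end{equation}

Consider now the metric (\ref{metric}), (\ref{XY}) with arbitrary functions $u$ and $v$, and define its source by $T_{ab}=G_{ab}+\Lambda g_{ab}$. The observers $\partial_t$ are geodesic and irrotational. For any source, the magnetic Weyl tensor and the energy flux are therefore \cite{ellis}
\begin{equation}
H_{ab}=\epsilon_{cd(a}D^{c}\sigma_{b)}{}^{d},\qquad q_a=\tfrac23D_a\theta-D^{b}\sigma_{ab},
\end{equation}
where $D$ is the connection of the slices $t=const$. Let $e=X\,dx$ and $\gamma=Y^2(dy^2+dz^2)$. Then
\begin{equation}
\sigma_{ab}=\sigma(\gamma_{ab}-2e_ae_b),\qquad D_ae_b=-e_a\gamma_b{}^{c}D_c\ln X+\frac{Y_x}{XY}\gamma_{ab}.
\end{equation}
Substitution gives $H_{ab}=-X^{-1}e_{(a}\epsilon_{b)cd}(D^cZ)e^d$, where
\begin{equation}
Z=3X\sigma=Au\dot w,\qquad w=\frac vu. \label{Z}
\end{equation}
With $\perp$ standing for $y$ or $z$, we obtain
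\begin{equation}
H_{ab}H^{ab}=\frac{Z_y^{2}+Z_z^{2}}{2X^{2}Y^{2}},\qquad
q_\perp=2\,\partial_\perp\frac{\dot u}{u}-\frac{\partial_\perp Z}{X},\qquad
q_x=\frac{2X}{Y}\,\partial_t\frac{Y_x}{X}. \label{Hq}
\end{equation}

Every classical Szekeres solution satisfies
\begin{equation}
\partial_\perp u=0,\qquad \partial_\perp(Av)=0. \label{data}
\end{equation}
Indeed, $H_{ab}=0$ and $q_\perp=0$ make $\dot u/u$ independent of $y$ and $z$. The same then holds for $\ddot u/u=\Lambda/3-u^{-3}$, and hence for $u$. Next, $\partial_\perp Z=0$ says that $\partial_\perp(Av)$ is a time-independent multiple of $u$. But $\partial_\perp(Av)$ solves the linear equation in (\ref{cl}) and $u$ does not, so the multiple is zero.

The classical solutions form a Kantowski--Sachs-like family and an FLRW-like family. In the latter \cite{kras},
\begin{equation}
X=\frac{R_x-R\,\mathcal E_x/\mathcal E}{\sqrt{K-k(x)}},\qquad Y=\frac{R}{\mathcal E},\qquad R=M(x)^{1/3}u(t,x). \label{classI}
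\end{equation}
Here $M$ is the mass function, and $\mathcal E(x,y,z)$ is the usual quadratic function for which $(dy^2+dz^2)/\mathcal E^2$ has curvature $K=0,\pm1$. Comparison with (\ref{XY}) gives
\begin{equation}
B=\frac{M^{1/3}}{\mathcal E},\qquad N\equiv\frac{B_x}{B},\qquad A=\frac{M^{1/3}N}{\sqrt{K-k}},\qquad v=-\frac{u_x}{N}. \label{dataI}
\end{equation}

By \emph{Szekeres data} we mean the values of $A,B,u,v$ on a slice $t=t_0$ of a classical solution. We call the data \emph{flat} if they have the form (\ref{dataI}) with $K=1$ and $k=0$. In that case the spatial metric of (\ref{classI}) is Euclidean for every function $R$, and the surfaces $x=const$ are nonconcentric spheres \cite{buckley}.

\section{The Wheeler--DeWitt equation}
\label{sec3}

Canonical quantization of $\mathcal H=h$ gives \cite{pzcm,zp}
\begin{equation}
\Psi_{uv}+\left(h+\tfrac12vW'\right)\Psi=0. \label{wdw}
\end{equation}
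We shall use four families of solutions.

Let $\omega(u)$ satisfy $\omega^2=W+I$ with $I$ constant, so that $\omega\omega'=\frac12W'$. For every $h$ and $\Lambda$ there are the solutions of \cite{pzcm,zp},
\begin{equation}
\Psi_A=\frac{1}{\omega}\left(e^{if}+re^{-if}\right),\qquad f=v\omega+h\int\frac{du}{\omega}, \label{PsiA}
\end{equation}
which we consider for real $\omega$ and $0\le r<1$.

For $h=0$ the function $e^{iv\omega}/v$ is also a solution, even for complex $I$, since its mixed derivative is $-\omega\omega'e^{iv\omega}$. From it we build
\begin{equation}
\Psi_S=\frac1v\,\Phi\!\left(\frac{v}{P}\right)e^{ivP},\qquad \Phi''+\lambda\Phi=0,\qquad P^{2}+\frac{\lambda}{P^{2}}=W+I, \label{PsiS}
\end{equation}
where the constants $\lambda,I$ and the functions $\Phi$ and $P(u)\neq0$ are real. For $\lambda\neq0$ this is a combination of two solutions $e^{iv\omega}/v$, because $\omega=P\pm\sqrt\lambda/P$ satisfies $\omega^2=W+I\pm2\sqrt\lambda$. For $\lambda=0$ it is a combination of $e^{ivP}/v$ and $e^{ivP}/P$. Thus $\Psi_S$ solves (\ref{wdw}) with $h=0$. The equation for $P$ has the two branches
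\begin{equation}
P_\pm^{2}=\tfrac12\left(W+I\pm\sqrt{(W+I)^{2}-4\lambda}\right). \label{Ppm}
\end{equation}

These states have a simple meaning when $\lambda>0$, $\Lambda\ge0$ and $I\ge2\sqrt\lambda$. With $\omega_\pm=(W+I\pm2\sqrt\lambda)^{1/2}$ we have $P_\pm=\frac12(\omega_+\pm\omega_-)$, and the choice $\Phi(\xi)=\sin(\sqrt\lambda\,\xi)$ gives
\begin{equation}
\Psi_S=\frac12\int_{\pm\omega_-}^{\omega_+}e^{ivp}\,dp . \label{packet}
\end{equation}
This is a smooth wave packet, square integrable in $v$ for each $u$. On the branch $P_+$ it contains only expanding modes, whereas on $P_-$ expanding and contracting modes interfere.

For $h=\Lambda=0$, the state of \cite{pal} which reduces to a single exponential at large argument is the Hankel function
\begin{equation}
\Psi_D=(v^{2}u)^{\beta/4}\,\mathrm H^{(2)}_{\beta/2}(\zeta),\qquad \zeta=-v\sqrt{2/u},\qquad\beta\in\mathbb R. \label{PsiD}
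\end{equation}
We have used the symmetry $v\to-v$ of (\ref{wdw}) at $h=0$ to place it in the region $v<0$, where $\rho$ stays positive down to $u=0$.

Finally, for $h=0$, any $\Lambda$ and a constant $\kappa>0$, let
\begin{equation}
\Psi_N=\cosh\varphi+i\sinh\varphi,\qquad \varphi=\tfrac12\left(\kappa v^{2}-W/\kappa\right). \label{PsiN}
\end{equation}
It is a solution because $\varphi_{uv}=0$ and $\varphi_u\varphi_v=-\frac12vW'$.

\section{Quantum potential}
\label{sec4}

With $\Psi=\Omega e^{iS}$ and $\Omega,S$ real, equation (\ref{wdw}) is equivalent to
\begin{gather}
S_uS_v-\tfrac12vW'+Q=h,\qquad Q=-\Omega_{uv}/\Omega, \label{HJ}\\
\left(\Omega^{2}S_v\right)_u+\left(\Omega^{2}S_u\right)_v=0. \label{cont}
\end{gather}
The Bohmian trajectories solve the guidance equations
\begin{equation}
\dot u=S_v,\qquad \dot v=S_u. \label{guide}
\end{equation}
By (\ref{HJ}) the exact quantum potential can be read off from the phase.

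For $\Psi_A$ we find $dS=\chi_A\,df$, with
\begin{equation}
\chi_A=\frac{1-r^{2}}{1+2r\cos2f+r^{2}},\qquad Q_A=\left(1-\chi_A^{2}\right)\left(h+\tfrac12vW'\right). \label{QA}
\end{equation}
Such a dependence on the mixing of two waves is familiar from the one-dimensional quantum Hamilton--Jacobi equation \cite{faraggi}. The vanishing potential of \cite{pzcm,zp} corresponds to $r=0$. For $r\neq0$ there is a correction for every $h$ and $\Lambda$.

For $\Psi_S$ and $\Psi_N$ we obtain, respectively,
\begin{align}
S&=vP(u), & Q_S&=-\lambda vP'/P^{3}, \label{QS}\\
dS&=\operatorname{sech}(2\varphi)\,d\varphi, & Q_N&=\tfrac12vW'\left(1+\operatorname{sech}^{2}2\varphi\right). \label{QN}
\end{align}

For $\Psi_D$ put $\mathcal M(\zeta)=|\mathrm H^{(2)}_{\beta/2}(\zeta)|^2$. The Wronskian of the Bessel functions and their large-argument expansion \cite{nist} give $dS=-\chi_D\,d\zeta$, with
\begin{equation}
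\chi_D=\frac{2}{\pi\zeta\mathcal M}=1-\frac{\beta^{2}-1}{8\zeta^{2}}+O(\zeta^{-4}),\qquad Q_D=\left(\chi_D^{2}-1\right)\frac{v}{u^{2}}. \label{QD}
\end{equation}
The leading term of $Q_D$ as $\zeta\to\infty$ is $-(\beta^2-1)/(8uv)$, the potential of \cite{pal}. For $\beta^2=1$ one has $\chi_D\equiv1$ and $Q_D\equiv0$.

If no condition is placed on the state, the corrections are essentially arbitrary. Let $(u(t),v(t))$ be any smooth curve with $u>0$ and $\dot u\dot v\neq0$, and prescribe on it
\begin{equation}
\Psi=\exp\Big(2i\int\dot u\dot v\,dt\Big),\qquad \Psi_u=i\dot v\Psi,\qquad \Psi_v=i\dot u\Psi .
\end{equation}
These values satisfy $d\Psi/dt=\Psi_u\dot u+\Psi_v\dot v$, and the curve is nowhere tangent to the characteristics $u=const$ and $v=const$. The Cauchy problem for the linear hyperbolic equation (\ref{wdw}) therefore has a solution on the rectangle spanned by the curve \cite{courant}. By construction the curve solves (\ref{guide}).

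In particular, take $u=t^{n_2}$ and $u-v=2t^{n_1}$ with $n_2\neq0$, for which $\dot v$ has at most one zero. Then, \emph{for every $h$ and $\Lambda$, every power law $X\propto t^{n_1}$, $Y\propto t^{n_2}$ with $n_2\ne0$ is an exact Bohmian trajectory of some state near $t=0$, and of some state near $t=\infty$.} A criterion for selecting states is thus needed, and the spatial structure of the metric provides one.

\section{The modified Szekeres system}
\label{sec5}

Differentiating (\ref{guide}) and using (\ref{HJ}), we obtain the modified system
\begin{equation}
\ddot u=\tfrac12W'-Q_v,\qquad \ddot v=\tfrac12vW''-Q_u .
\end{equation}
To construct a spacetime we take Szekeres data at $t=t_0$, evolve $(u,v)$ by (\ref{guide}) on each world line, and insert the result in (\ref{metric}) and (\ref{XY}). We call this metric the \emph{Bohmian development} of the data. The function $\rho$ of (\ref{uv}) remains the conserved dust density, and the rest of $T_{ab}$ is an effective fluid.

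\subsection{The silent property}

We work near a point of the initial slice at which
\begin{equation}
v\neq0,\qquad v_y\neq0,\qquad \Psi\neq0,\qquad S_v\neq0, \label{generic}
\end{equation}
after exchanging $y$ and $z$ if necessary, and we call such a point \emph{generic}. The first two conditions mean that $E\neq0$ and $\rho_y\neq0$. They exclude locally rotationally symmetric data, such as those of Lema\^{\i}tre--Tolman--Bondi type. The last condition means that $\dot Y\ne0$.

By (\ref{Hq}), $H_{ab}=0$ is equivalent to $\partial_\perp Z=0$. From (\ref{Z}) and (\ref{guide}),
\begin{equation}
Z=Aw\,\Gamma,\qquad \dot w=\frac{w\Gamma}{u},\qquad \Gamma(u,v)=\frac uvS_u-S_v .
\end{equation}
On the initial slice $u$ and $Aw$ do not depend on $y$ and $z$, by (\ref{data}). Hence, for any wave function,
\begin{equation}
H_{ab}H^{ab}\Big|_{t_0}=\frac{(v\Gamma_v)^{2}\,(v_y^{2}+v_z^{2})}{2u^{2}(u-v)^{2}Y^{2}}. \label{H0}
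\end{equation}

\subsubsection{The phase}

Assume that the data are FLRW-like and that $H_{ab}=0$ in a spacetime neighbourhood of a generic point. On the initial slice the map $(x,y)\mapsto(u,v)$ has Jacobian $u_xv_y=-Nvv_y\neq0$. Its image therefore contains an open rectangle $U$ around the image of the point, which we choose so small that (\ref{generic}) holds throughout.

Equation (\ref{H0}) gives $\Gamma=\Gamma(u)$ on $U$. It follows that $\dot Z=Aw(\Gamma^2/u+\Gamma'\dot u)$. At $t_0$ we have $\partial_y\dot u=S_{vv}v_y$, so $\partial_y\dot Z=0$ implies
\begin{equation}
\Gamma'S_{vv}=0\quad\text{on }U .
\end{equation}

Suppose that $S_{vv}\neq0$ on a smaller rectangle. There $\Gamma$ is constant, and $\ddot Z=Aw\Gamma^2(\Gamma-\dot u)/u^2$. The condition $\partial_y\ddot Z=0$ at $t_0$ gives $\Gamma^2S_{vv}=0$, so $\Gamma=0$. This means that $uS_u=vS_v$, that is, $S=F(uv)$ with $F'\neq0$. Equation (\ref{cont}) becomes
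\begin{equation}
(u\partial_u+v\partial_v+2)(\Omega^{2}F')=0,
\end{equation}
so $uv\,\Omega^2F'$ depends only on $w$. Hence $\Psi=\psi_1(a)\psi_2(b)$, where $a=\ln|uv|$ and $b=\ln|w|$. Since $uv\,\partial_u\partial_v=\partial_a^2-\partial_b^2$, equation (\ref{wdw}) reads
\begin{equation}
\frac{\psi_1''}{\psi_1}-\frac{\psi_2''}{\psi_2}=e^{(a+3b)/2}-h\,uv-\frac\Lambda3(uv)^{2}.
\end{equation}
The operator $\partial_a\partial_b$ annihilates every term except $e^{(a+3b)/2}=v^2/u$, which is a contradiction.

Thus $S_{vv}=0$ on $U$, and $S=vP(u)+S_0(u)$ with $P\neq0$. Now $\Gamma=uP'-P+uS_0'/v$, and $\Gamma_v=0$ forces $S_0$ to be constant. Up to a constant phase,
\begin{equation}
S=vP(u). \label{linear}
\end{equation}

If we also require $q_\perp=0$, then (\ref{linear}) follows from a single surface $x=const$, for data of either family. Indeed, (\ref{Hq}) gives $\partial_t\partial_\perp\ln u=0$ and then $\partial_t\partial_\perp(Aw)=0$, so (\ref{data}) persists in time. The map $(t,y)\mapsto(u,v)$ has Jacobian $S_vv_y\neq0$. On its open image $\partial_y\dot u=0$ gives $S_{vv}=0$, and $\partial_yZ=0$ gives $\Gamma_v=0$.

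\subsubsection{The amplitude}

For the phase (\ref{linear}) the guidance equations are
\begin{equation}
\dot u=P(u),\qquad \dot v=vP'(u), \label{flowS}
\end{equation}
so $\xi=v/P$ is constant on trajectories. Equation (\ref{cont}) states that $v\Omega$ is also constant on them. Hence $\Omega=\Phi(\xi)/v$ for some real function $\Phi$, and $\Omega_{uv}=-\Phi''P'/P^3$. After division by $\xi$, equation (\ref{HJ}) becomes
\begin{equation}
P\left(PP'-\tfrac12W'\right)+\frac{P'}{P^{2}}\,\frac{\Phi''(\xi)}{\Phi(\xi)}=\frac h\xi . \label{sep}
\end{equation}
Here $u$ and $\xi$ are independent variables, and differentiation with respect to $\xi$ gives
\begin{equation}
\frac{P'}{P^{2}}\left(\frac{\Phi''}{\Phi}\right)'=-\frac{h}{\xi^{2}}. \label{sep2}
\end{equation}

Suppose that $h\neq0$. Then $P'/P^2$ is a nonzero constant $-c_1$. It follows that $1/P=c_1u+c_0$ and $\Phi''/\Phi=-\lambda-h/(c_1\xi)$ for some constants $c_0$ and $\lambda$. Equation (\ref{sep}) reduces to
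\begin{equation}
PP'-\lambda P'/P^{3}=\tfrac12W', \label{Peq}
\end{equation}
which integrates to
\begin{equation}
(c_1u+c_0)^{-2}+\lambda(c_1u+c_0)^{2}=\frac2u+\frac\Lambda3u^{2}+I .
\end{equation}
Two rational functions which agree on an interval are identical. The left side has a double pole and the right side has none, so this case is impossible.

Therefore $h=0$. The function $P'$ cannot vanish identically, since (\ref{sep}) would then give $W'\equiv0$. By (\ref{sep2}), $\Phi''/\Phi$ is a constant $-\lambda$. Equation (\ref{sep}) again reduces to (\ref{Peq}), and we arrive at the wave function (\ref{PsiS}).

Conversely, let FLRW-like data evolve by (\ref{flowS}). Then $u=u(t,x)$, and $u_x$ and $v$ obey the same linear equation. The relation $v=-u_x/N$ is thus preserved, and the metric has the form (\ref{classI}) at all times. Moreover $Z=Av(P'-P/u)$ does not depend on $y$ and $z$, and $Y_x/X=BN/A$ does not depend on $t$. By (\ref{Hq}), $H_{ab}=0$ and $q_a=0$. We have proved the following.

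\begin{theorem}\label{thm}
Let $h$ and $\Lambda$ be any real numbers, and let $\Psi$ be a smooth solution of (\ref{wdw}).

(i) The Bohmian development of FLRW-like Szekeres data has $H_{ab}=0$ in a neighbourhood of a generic point if and only if $h=0$ and, near the corresponding value of $(u,v)$, $\Psi$ is a constant multiple of a function (\ref{PsiS}). In that case also $q_a=0$, and the metric keeps the form (\ref{classI}) with the modified Friedmann equation
\begin{equation}
\dot u^{2}+\frac{\lambda}{\dot u^{2}}=\frac2u+\frac\Lambda3u^{2}+I. \label{fried}
\end{equation}

(ii) For data of either family, and even if $\Psi$ and $h$ depend on $x$, the conditions $H_{ab}=0$ and $q_\perp=0$ near a generic point force $h=0$ and the local form (\ref{PsiS}) on the surface $x=const$ through that point.
\end{theorem}

The guidance equations fix the initial velocities as well as the accelerations. A state with $Q=0$ can therefore also give $H_{ab}\neq0$, if it assigns velocities which no dust solution with the given data has. In Section \ref{bessel} we treat a family in which the magnetic part appears exactly when $Q$ does.

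\subsection{Asymptotic solutions of the silent states}

We take flat data and $P>0$. The solution of (\ref{flowS}) which emerges from $u=0$ is
\begin{equation}
s\equiv t-t_B(x)=\int_0^u\frac{d\bar u}{P(\bar u)},\qquad v=\xi P(u),\qquad \xi=\frac{t_B'}{N}. \label{solS}
\end{equation}
Together with (\ref{classI}) this is an exact spacetime, in which $M$, $t_B$ and the coefficients of $\mathcal E$ are free functions of $x$. We assume $\xi<0$, so that $u-v>0$ and no shell crossing occurs. The nodes of $\Psi_S$ lie on curves $\xi=const$, so a trajectory which starts away from them never meets one.

Because the slices are flat, the Gauss--Codazzi equations for the density and the principal pressures have the Bianchi I form
\begin{equation}
\mu+\Lambda=H_Y(H_Y+2H_X),\qquad \Lambda-p_\parallel=2\frac{\ddot Y}{Y}+H_Y^{2},\qquad \Lambda-p_\perp=\frac{\ddot X}{X}+\frac{\ddot Y}{Y}+H_XH_Y . \label{BI}
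\end{equation}
We insert (\ref{flowS}) and put $\Delta(u)=u(P^2-W)=u(I-\lambda/P^2)$. The exact source is
\begin{equation}
\mu=\rho+\frac{3\Delta-v\Delta'}{u^{2}(u-v)},\qquad p_\parallel=-\frac{\Delta'}{u^{2}},\qquad p_\perp=-\frac{2\Delta'-v\Delta''}{2u(u-v)} . \label{fluid}
\end{equation}
For $\lambda=I=0$ we recover the parabolic Szekeres dust solution. The asymptotic behaviour depends on the branch in (\ref{Ppm}).

\subsubsection{Branch $P_+$}

The function $uP_+^2$ is analytic at $u=0$, where it equals $2$. Hence $u\simeq(9s^2/2)^{1/3}$ and $v=\xi\dot u\propto s^{-1/3}$ as $s\to0$. The big bang has exactly the Kasner exponents $(-\frac13,\frac23,\frac23)$. Since $\Delta=O(u)$, the pressures are $O(s^{-4/3})$, which is negligible in comparison with $\theta^2\simeq s^{-2}$.

The late evolution can change. For $\lambda<0$ the function $P_+$ is positive for all $u$, so the universe never recollapses. This holds even for $\Lambda<0$, where every classical solution does. In that case $P_+^2\simeq3\lambda/(\Lambda u^2)$ for large $u$, so $v/u\to0$ and $X,Y\propto t^{1/2}$.

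\subsubsection{Branch $P_-$}

This branch reaches $u=0$ only for $\lambda>0$. There $P_-^2=\lambda/P_+^2=\frac12\lambda u\,(1+O(u))$ is analytic, and (\ref{solS}) gives
\begin{equation}
u\simeq\frac{\lambda}{8}s^{2},\qquad v\simeq\frac{\lambda\xi}{4}s,\qquad X\propto s,\qquad Y\propto s^{2}\qquad(s\to0). \label{122}
\end{equation}
The exponents are $(1,2,2)$, whatever the values of $\lambda>0$, $I$ and $\Lambda$ and the free functions. The mean scale factor $(XY^2)^{1/3}$ grows as $s^{5/3}$, and the deceleration parameter tends to $-\frac25$. The universe is therefore inflating from its initial singularity. With $\Delta=-2+\frac12\lambda u^2+O(u^3)$, equation (\ref{fluid}) gives
\begin{equation}
\mu\simeq\frac{8}{s^{2}},\qquad p_\parallel\simeq-\mu,\qquad p_\perp\simeq-\frac12\mu . \label{eos}
\end{equation}
The effective fluid cancels the dust density and leaves a positive total density, with negative anisotropic pressures of the same order as $\theta^2$.

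For $\Lambda\ge0$ and $I\ge2\sqrt\lambda$, as in (\ref{packet}), the solution exists for all $u>0$ and $P_-^4<\lambda$. Equation (\ref{Peq}) gives
\begin{equation}
\ddot u=\frac{P_-^{4}}{\lambda-P_-^{4}}\left(\frac{1}{u^{2}}-\frac\Lambda3u\right).
\end{equation}
If $\Lambda=0$, the transverse expansion accelerates for all time. If $\Lambda>0$, it accelerates until $u^3=3/\Lambda$ and decelerates afterwards. For large $u$ we then have $P_-^2\simeq3\lambda/(\Lambda u^2)$ and $v/u\to0$, so that
\begin{equation}
X,Y\propto t^{1/2},\qquad \mu+\Lambda\simeq\frac{3}{4t^{2}},\qquad p_\parallel-\Lambda\simeq p_\perp-\Lambda\simeq\frac{1}{4t^{2}} .
\end{equation}
Thus one exact inhomogeneous solution begins with anisotropic inflation, leaves it at a finite time, and ends in an isotropic radiation-like expansion.

\subsection{Asymptotic solutions of the Bessel state}
\label{bessel}

For $\Psi_D$ the exact guidance equations are
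\begin{equation}
\dot u=\chi_D(\zeta)\sqrt{2/u},\qquad \frac{\dot v}{v}=-\frac{\dot u}{2u}.
\end{equation}
Hence $v\Gamma_v=-\frac32\sqrt{2/u}\;\zeta\chi_D'(\zeta)$ in (\ref{H0}). The function $\chi_D$ is analytic, and by (\ref{QD}) it is constant only for $\beta^2=1$. In that case flat data develop into the classical dust solution. For every other $\beta$, that is, whenever $Q_D\not\equiv0$, the magnetic Weyl tensor is nonzero at all generic points, apart from isolated values of $\zeta$.

The quantity $\ell=-v\sqrt{u/2}>0$ is conserved, and the general solution is
\begin{equation}
u=\frac{2\ell}{\zeta},\qquad v=-\sqrt{\ell\zeta},\qquad \tau\equiv\frac{t-t_B}{\ell^{3/2}}=\pi\int_\zeta^\infty\bar\zeta^{-3/2}\mathcal M(\bar\zeta)\,d\bar\zeta . \label{solD}
\end{equation}
Here $\ell$ and $t_B$ are smooth functions of $x,y,z$, fixed by the data. The big bang is at $\zeta\to\infty$, and $t\to\infty$ corresponds to $\zeta\to0$. Define $\eta=(t-t_B)H_Y$ and $m=d\ln\mathcal M/d\ln\zeta$. From (\ref{solD}),
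\begin{equation}
\eta=\frac{\tau\,\zeta^{1/2}}{\pi\mathcal M},\qquad \tau\frac{d\eta}{d\tau}=\eta-\left(\tfrac12-m\right)\eta^{2},\qquad \frac{H_X}{H_Y}=\frac{1+w/2}{1-w},\qquad w=-\frac{\sqrt2\,\ell}{u^{3/2}}. \label{eta}
\end{equation}
The limiting forms of the Bessel functions and of their derivatives \cite{nist} give $m\to-1$ as $\zeta\to\infty$ and $m\to-|\beta|$ as $\zeta\to0$. By l'H\^opital's rule, $\lim\eta=\lim(\frac12-m)^{-1}$ at both ends.

At the big bang we obtain $\eta\to\frac23$ and $H_X/H_Y\to-\frac12$. These are the unshifted Kasner exponents. The constant $\varepsilon$ of \cite{pal} stands for a quantity proportional to $\zeta^{-2}$, which along (\ref{solD}) vanishes as $(t-t_B)^{4/3}$. The shift found by freezing $\varepsilon$ is therefore not an asymptotic property of these trajectories. The same decay was noted for Bessel states of a homogeneous scalar field model in \cite{sengupta}.

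The lasting effect is at late times, outside the regime studied in \cite{pal}. There $w\to0$, and on every trajectory
\begin{equation}
tH_X\to n,\qquad tH_Y\to n,\qquad n=\frac{2}{1+2|\beta|}. \label{attr}
\end{equation}
The classical value $n=\frac23$ occurs only for $\beta^2=1$. For $|\beta|<\frac12$ we have $n>1$, which is isotropic power-law inflation with $\Lambda=0$.

To find the source we must also control the spatial gradients. By (\ref{eta}), $\tau\,d\eta/d\tau\to0$. Any spatial derivative satisfies $\partial\ln u=\partial\ln\ell+\eta\,\partial\ln\tau$. Hence the first and second spatial derivatives of $\ln u$ stay bounded on compact sets as $t\to\infty$, and $w$ tends to zero with its first two derivatives. The spatial metric is $u^2[A^2(1-w)^2dx^2+B^2(dy^2+dz^2)]$. In an orthonormal frame its Ricci tensor is therefore $O(u^{-2})$, while (\ref{Hq}) shows that $q_a$ and $H_{ab}$ are $O(t^{-1}u^{-1})$.

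Since $u=t^{n+o(1)}$, all these terms are $o(t^{-2})$ when $n>1$. Equations (\ref{BI}) then hold to leading order and give
\begin{equation}
t^{2}\mu\to3n^{2},\qquad \frac{p_\parallel}{\mu},\ \frac{p_\perp}{\mu}\to\frac23\left(|\beta|-1\right)\qquad\left(|\beta|<\tfrac12\right).
\end{equation}
The source tends to a perfect fluid whose equation of state parameter lies in $[-\frac23,-\frac13)$.

\subsection{Nonsingular solutions}

For $\Psi_N$ with $\Lambda\ge0$, equations (\ref{guide}) and (\ref{QN}) give
\begin{equation}
\dot u=\kappa v\operatorname{sech}2\varphi,\qquad \dot v=-\frac{W'}{2\kappa}\operatorname{sech}2\varphi .
\end{equation}
The quantity $C=\kappa^2v^2+W(u)$ is conserved. Hence $u\ge2/C$ on every trajectory, the velocities are bounded, and the motion exists for all $t\in\mathbb R$. At a shell crossing $u=v$ we would have $C\ge\kappa^2u^2+2/u\ge3\kappa^{2/3}$. Thus data with $C<3\kappa^{2/3}$, which exist whenever $\kappa^2>\Lambda/3$, develop into a metric which is smooth and nondegenerate at all times.

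On each trajectory $|2\varphi|\le C/\kappa$, so the factor $\operatorname{sech}2\varphi$ is bounded below and the whole level curve of $C$ is traversed. For $\Lambda=0$, $u$ decreases from infinity, bounces once at $u=2/C$, and returns to infinity. For $\Lambda>0$ the function $W$ is convex with a single minimum, so the level curves are closed and the motion on each world line is periodic. By Theorem \ref{thm}, generic FLRW-like data do not remain silent in this state.

\section{Conclusion}
\label{sec6}

We have followed the Bohmian dynamics of the Szekeres system without approximation and reconstructed the spacetime metric from it. Quantum corrections exist for every value of the energy and of the cosmological constant, and any power law with $n_2\neq0$ is realized by some state. The vanishing of the magnetic Weyl tensor removes almost all of this freedom. Out of the infinite-dimensional space of solutions of the Wheeler--DeWitt equation it selects $h=0$ and the family (\ref{PsiS}). The loss of silence inferred in \cite{pal} from one approximate example is thereby sharpened to a necessary and sufficient condition on the wave function.

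The selected states obey the modified Friedmann equation (\ref{fried}). On world lines with $v<0$ they allow just two kinds of big bang: the Kasner one, and the inflationary one (\ref{122}) with the negative pressures (\ref{eos}). For the Bessel state the correction dies out at the big bang, but it produces a magnetic Weyl tensor and the attractor (\ref{attr}).

These results concern the quantization of the reduced system used in \cite{pzcm,zp,pal}, which is not derived from the full Wheeler--DeWitt equation. As in those works, we have not required the states to be normalizable on the $(u,v)$ plane, and we assign no probabilities to them. Theorem \ref{thm} is local, and it does not cover states which depend explicitly on $t$, $y$ or $z$. It also remains to be seen whether the inflationary solutions give a viable spectrum of perturbations.

\begin{thebibliography}{99}

\bibitem{dewitt} B.S. DeWitt, Phys. Rev. 160, 1113 (1967)

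\bibitem{bohm} D. Bohm, Phys. Rev. 85, 166 (1952)

\bibitem{barros} J. Acacio de Barros, N. Pinto-Neto and M.A. Sagioro-Leal, arXiv:gr-qc/9801112

\bibitem{colistete} R. Colistete Jr., J.C. Fabris and N. Pinto-Neto, Phys. Rev. D 62, 083507 (2000)

\bibitem{santini} N. Pinto-Neto and E.S. Santini, Phys. Lett. A 315, 36 (2003), arXiv:gr-qc/0302112

\bibitem{sengupta} R. Sengupta and P. Vargas Moniz, arXiv:2611.02036

\bibitem{kiefer} C. Kiefer and T. Schmitz, Phys. Rev. D 99, 126010 (2019), arXiv:1904.13220

\bibitem{szek} P. Szekeres, Commun. Math. Phys. 41, 55 (1975)

\bibitem{kras} A. Krasi\'nski, \emph{Inhomogeneous Cosmological Models}, Cambridge University Press (1997)

\bibitem{bruni} M. Bruni, S. Matarrese and O. Pantano, Astrophys. J. 445, 958 (1995)

\bibitem{leach} A. Paliathanasis and P.G.L. Leach, Phys. Lett. A 381, 1277 (2017)

\bibitem{pzcm} A. Paliathanasis, A. Zampeli, T. Christodoulakis and M.T. Mustafa, \emph{Quantization of the Szekeres system}, arXiv:1801.01276

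\bibitem{zp} A. Zampeli and A. Paliathanasis, \emph{Quantization of inhomogeneous spacetimes with cosmological constant term}, arXiv:2012.10814

\bibitem{pal} A. Paliathanasis, \emph{Quantum potentiality in Inhomogeneous Cosmology}, arXiv:2103.00802

\bibitem{gup} A. Paliathanasis, \emph{Szekeres Universes with GUP corrections}, arXiv:2502.11189

\bibitem{chakra} S. Chakraborty, S. Chakraborty and U. Debnath, \emph{Role of pressure in quasi-spherical gravitational collapse}, arXiv:gr-qc/0506048

\bibitem{najera} S. N\'ajera and R.A. Sussman, \emph{Pancakes as opposed to Swiss Cheese}, arXiv:2010.04027

\bibitem{ellis} G.F.R. Ellis and H. van Elst, \emph{Cosmological models} (Carg\`ese lectures 1998), arXiv:gr-qc/9812046

\bibitem{buckley} R.G. Buckley and E.M. Schlegel, \emph{Physical geometry of the quasispherical Szekeres models}, arXiv:1908.02697

\bibitem{faraggi} A.E. Faraggi and M. Matone, Int. J. Mod. Phys. A 15, 1869 (2000)

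\bibitem{nist} F.W.J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press (2010), Secs. 10.5--10.8, 10.17 and 10.18

\bibitem{courant} R. Courant and D. Hilbert, \emph{Methods of Mathematical Physics}, Vol. II, Interscience (1962), Ch. V

\end{thebibliography}
\end{document}
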